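\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\pf}[1]{\par\noindent\textbf{#1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\title{Uniform Random Planar Graphs with Arbitrary Bounds on the Minimum and Maximum Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_{n,d_1,d_2,D_1,D_2}$ be chosen uniformly from the planar graphs on $\{1,\ldots,n\}$ with minimum degree in $[d_1(n),d_2(n)]$ and maximum degree in $[D_1(n),D_2(n)]$. Assuming that $D_1$ is bounded, Dowden determined when the probabilities of being connected, of having a given component and of containing a given subgraph are bounded away from $0$ and $1$.

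We remove this assumption. For connectivity and components we obtain exact limits: the component counts converge to independent Poisson variables, whose means depend on $D_1$ only through $\lim D_1/n$. For subgraphs, we show that a planar graph $H$ disappears as $n-D_1$ falls through $n^{1-1/j}$, where $j$ is a combinatorial parameter of $H$ and $d_1$. We also settle the degenerate cases in which this threshold description does not apply.
\end{abstract}

\section{Introduction}

\subsection*{Random Planar Graphs}

Let $P_n$ be a uniformly random planar graph on $\{1,\ldots,n\}$. McDiarmid, Steger and Welsh~\cite{msw} showed that $P_n$ contains any fixed planar graph a.a.s.\ (with probability tending to $1$). Together with the enumeration of Gim\'enez and Noy~\cite{gn}, their work gives Poisson limits for the small components, and the probability of being connected tends to $0.9632\ldots$. Exact asymptotics have also been found under some particular degree constraints, namely for cubic graphs~\cite{nrr3}, $4$-regular graphs~\cite{nrr4} and minimum degree two or three~\cite{nr}. McDiarmid~\cite{mcd,mcd2} has developed the general passage from convergence of ratios to Poisson laws.

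\subsection*{Degree Constraints}

Let $\cP(n,d_1,d_2,D_1,D_2)$ be the set of planar graphs on $\{1,\ldots,n\}$ with $d_1\le\delta\le d_2$ and $D_1\le\Delta\le D_2$, where all four bounds may depend on $n$. We write $G_n=P_{n,d_1,d_2,D_1,D_2}$ for a uniformly random member.

The main result of Part~II of Dowden's thesis~\cite{dow} (see also~\cite{dow2}) describes the connectivity, components and subgraphs of $G_n$ when $D_1$ is bounded, by saying which probabilities are bounded away from $0$ and $1$. For unbounded $D_1$, he proved that $G_n$ is a.a.s.\ connected if $D_1=n-o(n)$ and $d_2>0$, and suggested that his description should survive when $D_1$ grows slowly. Since $\Delta(P_n)$ is a.a.s.\ of order $\log n$~\cite{mr,dgnps}, a much larger $D_1$ means conditioning on a rare event. We are not aware of further work on this range.

\subsection*{Summary of Results}

As in~\cite{dow}, we take $D_2\ge3$ and consider only those $n$ for which the class is non-empty. By passing to subsequences, we may assume throughout that
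\[
d_1=d\le 5 \text{ is constant},\qquad D_2\to D\in\{3,4,\ldots,\infty\},\qquad D_1/n\to\alpha\in[0,1].
\]
We also assume $d_2\ge1$; the case $d_2=0$ is deduced in Section~\ref{general}. Let $\mathcal{C}$ be the set of unlabelled connected planar graphs with all degrees in $[d,D]$.

\begin{Theorem}\label{main1}
There is a constant $\rho=\rho_{d,D}(\alpha)$ such that the numbers of components of $G_n$ isomorphic to the graphs $H\in\mathcal{C}$ converge jointly to independent Poisson variables with means $\rho^{|H|}/|\Aut(H)|$. The sum $\Lambda$ of these means is finite, and the number of components converges in distribution to $1+\mathrm{Poi}(\Lambda)$. In particular,
\[
\Pb[G_n\text{ is connected}]\to\ee^{-\Lambda}.
\]
The growth constant of the planar graphs with all degrees in $[d,D]$ is $1/\rho_{d,D}(0)$. The function $\rho_{d,\infty}$ is continuous and non-increasing on $[0,1]$, and vanishes only at $1$.
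\end{Theorem}

Thus Dowden's suggestion is correct for every $D_1=o(n)$, and even the limits are unchanged. Moreover, his condition $D_1=n-o(n)$ is necessary for $G_n$ to be a.a.s.\ connected.

When $D<\infty$, subgraphs are covered by~\cite{dow}. For $D=\infty$ we need a definition.

\begin{Definition}\label{defj}
In a graph with a root $v$, the neighbours of $v$ are \textbf{white} and the other non-root vertices are \textbf{red}. Given a planar graph $H$, let $H^+$ be $H$ plus an isolated vertex. For $u\in V(H^+)$ and a component $F$ of $H^+-u$, let $F_u$ be the subgraph induced by $F$ and $u$, rooted at $u$.

If $d\le3$, let $j(u,F)$ be the least number of red vertices in a planar graph obtained from $F_u$ by adding edges at the root.

Now let $d\in\{4,5\}$. A \textbf{zigzag} is a sequence of distinct white vertices of degree $5$, each adjacent to the next two. A \textbf{tailed graph} of \textbf{type} $(r,e)$ is a rooted planar graph with $r$ red vertices and minimum degree at least $d$, connected after deleting the root, in which all but finitely many vertices lie on $e\ge1$ disjoint one-way infinite zigzags. Its \textbf{cost} is $2r+e-2$ if $d=4$, and $(r+3e-6)/2$ if $d=5$. Let $j(u,F)$ be the least cost of a tailed graph containing $F_u$ with the same root.

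In both cases, put $j_d(H)=\min_u\max_F j(u,F)$.
\end{Definition}

\begin{Theorem}\label{main2}
Let $D=\infty$ and $k=n-1-D_1\to\infty$. Let $H$ be a fixed planar graph, let $j=j_d(H)$ and $\mu=n(k/n)^j$, and let $\Pb_s$ be the probability that $G_n$ contains a copy of $H$.
\begin{itemize}
\item[(a)] If $\mu\to\infty$, then $\Pb_s\to1$.
\item[(b)] If $\mu=\Theta(1)$ and $(d,j)\ne(5,3/2)$, then $\Pb_s$ is bounded away from $0$ and $1$.
\item[(c)] If $\mu\to0$ and $(d,j)\ne(5,3/2)$, then $\Pb_s\to0$.
\end{itemize}
\end{Theorem}

For example, let $H$ be a triangulation with $\delta(H)\ge\max\{d,3\}$, and put $r=|H|-1-\Delta(H)$. Then $j_d(H)$ is $r$ for $d\le3$, $2r-1$ for $d=4$, and $(r-3)/2$ for $d=5$. So the icosahedron has threshold $k=n^{5/6}$ for $d\le3$, and $k=n^{10/11}$ for $d=4$.

Theorem~\ref{main2} leaves out bounded $k$, and $(d,j)=(5,3/2)$ with $k=O(n^{1/3})$. Both cases are settled by Theorem~\ref{rest}. For $D=\infty$, the picture is as follows.

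\begin{center}
\begin{tabular}{c|c|c|c}
 & connected & component $H\in\mathcal{C}$ & subgraph $H$\\ \hline
$\alpha<1$ & $\to\ee^{-\Lambda}\in(0,1)$ & $\to1-\ee^{-\rho^{|H|}/|\Aut(H)|}$ & $\to1$\\ \hline
$\alpha=1$ & $\to1$ (\cite{dow}) & $\to0$ (\cite{dow}) & Theorems~\ref{main2} and~\ref{rest}
\end{tabular}
\end{center}

\subsection*{Overview}

Section~\ref{prev} collects earlier results. In Section~\ref{growth} we find the growth rate of planar graphs with a given maximum degree, and in Section~\ref{apps} we sharpen this to a limit for ratios. Theorem~\ref{main1} follows in Section~\ref{cpts}. Sections~\ref{low}--\ref{high} treat rooted graphs whose root has degree $n-o(n)$, and Section~\ref{general} transfers the results to $G_n$.

\section{Previous Results}\label{prev}

We shall use the following results of Dowden.

\begin{Proposition}[\cite{dow}]\label{old}\mbox{}
\begin{itemize}
\item[(a)] (Theorems 75 and 76.) For finite $D\ge\max\{d,3\}$, the sequence $(|\cP(n,d,5,0,D)|/n!)^{1/n}$ has a finite positive limit, where $n$ is even if $d=D\in\{3,5\}$.
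\item[(b)] (Implicit in the proof of Theorem 72.) If $n_1,n_2,\ldots$ are the orders of the components of $P_{n,d,5,0,D}$, then $\Ex\sum_{i<i'}n_in_{i'}=O(n)$.
\item[(c)] (Theorem 105.) If $D_1$ is bounded, then a.a.s.\ $P_{n,d,5,0,D_2}\in\cP(n,d,d_2,D_1,D_2)$.
\item[(d)] (Theorem 113.) If $\alpha=1$, then $G_n$ is a.a.s.\ connected.
\end{itemize}
\end{Proposition}

For (b), the cited proof gives $\Omega(\sum n_in_{i'})$ ways to merge two components, and produces each graph $O(n)$ times.

\begin{Proposition}[\cite{gm}; see also \cite{dow}, Section 14]\label{exist}
There are triangulations with all degrees in $\{5,6\}$ of every order at least $14$. There are $4$-regular planar graphs of orders $8$ and $9$, and $5$-regular planar graphs of orders $16$ and $18$.
\end{Proposition}

The letters $c$ and $C$ denote positive constants, which may change from line to line. The \emph{mass} of a class of graphs (possibly with marked vertices) is $\sum1/|\Aut(G)|$, summed over its isomorphism types. Equivalently, each labelled graph of order $n$ counts $1/n!$. Mass is multiplicative for ordered lists of graphs. Planar graphs of order $n$ have mass at most $C^n$~\cite{msw}, and so
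\begin{equation}\label{many}
\text{those with at least $m$ components have mass at most } C^n/m!.
\end{equation}

We use double-counting in the following form. Suppose that each graph in one class can be altered in at least $A$ ways to give a graph in a second class, with every created or deleted vertex playing a distinct role. Suppose that, given the result, there are at most $B$ possibilities for the original graph, the alteration and the roles. Then the first class has at most $B/A$ times the mass of the second.

\section{Growth Functions}\label{growth}

In this section we estimate the mass $a(n,t)$ of $\cP(n,d,5,t,t)$ on the exponential scale. For $\beta\in[0,1]$, let $s(\beta)$ be the supremum of $\limsup\frac1n\log a(n,t)$ over all sequences $t=t(n)\ge1$ with $t/n\to\beta$.

\begin{Lemma}\label{entropy}
The function $s$ is finite, concave and strictly decreasing. If $t\to\infty$ and $t/n\to\beta<1$, then $\frac1n\log a(n,t)\to s(\beta)$.
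\end{Lemma}
\pf{Proof}
Join a root to all vertices of the square of a path. Attach sixteen triangulations from Proposition~\ref{exist} by cut-edges, so that each of the first two and last two vertices of the path receives at least four. Such a \emph{filler} exists with any positive number of white vertices and any sufficiently large number of red ones. Its non-root vertices induce a connected graph and have bounded degrees, all at least $5$. Hence a filler of order $m$ has mass at least $c^m$, and $s$ is finite.

Let $\theta,\beta_1,\beta_2\in[0,1]$, and suppose that $t\to\infty$ and $t/n\to\beta$, where $\beta<1$ and $\beta\le\theta\beta_1+(1-\theta)\beta_2$. We claim that
\begin{equation}\label{glue}
\liminf\tfrac1n\log a(n,t)\ge\theta s(\beta_1)+(1-\theta)s(\beta_2).
\end{equation}
Fix a small $\xi\in(0,1-\beta)$. For $i=1,2$, choose $n_i$ large and $t_i$ with $|t_i/n_i-\beta_i|<\xi^2$ and $a(n_i,t_i)\ge\ee^{(s(\beta_i)-\xi)n_i}$. In the graphs counted by $a(n_i,t_i)$, mark a vertex of degree $t_i$ as the root. Discard those that fall into more than $\xi n_i$ components when the root is deleted. By~(\ref{many}), at least half of the mass remains.

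Take a list of $\lfloor(1-\xi)\theta n/n_1\rfloor$ graphs of the first kind, followed by $\lfloor(1-\xi)(1-\theta)n/n_2\rfloor$ of the second. Consider the longest initial segment whose root degrees sum to less than $t$. Identify its roots with each other and with the root of a filler, placed at the head of the list. We choose the filler so that the merged root has degree $t$ and the total order is $n$. This is possible, since its order must lie between $\xi n$ and $2\xi n$, while its root degree is at most $(\xi\beta+\xi^2+o(1))n$.

Next, pick one vertex in each component left by deleting the roots, adjacent to its root if possible. Join these at most $\xi n+1$ vertices by a path, in the order of the list. The path and the roots form a row of fans, and each component is glued to this along an edge or at a vertex. So the result is planar, and for large $n$ it has maximum degree $t$.

To recover the list, we specify the merged root, the path, and the places where it passes from one graph to the next, together with the unmerged roots. There are $\ee^{O(\xi\log(1/\xi))n}$ possibilities. Letting $\xi\to0$ proves~(\ref{glue}).

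Convergence and concavity follow from~(\ref{glue}), as does $s\le s(0)$. In particular, $a(n):=\sum_ta(n,t)=\ee^{s(0)n+o(n)}$. By concavity, it remains to show that $s(\beta)<s(0)$ for $\beta>0$.

Take a vertex $v$ of degree $t\sim\beta n$, and let $p=\lceil\xi n\rceil$. Divide the edges around $v$ into $p$ intervals of at least four edges each. Move each interval to a new vertex, and join the new vertices to $v$. This can be undone once $v$ is known, so
\[
\binom{\lfloor t/4\rfloor-1}{p-1}a(n,t)\le(n+p)\,a(n+p).
\]
Hence $s(\beta)+\xi\log(\beta/4\xi)\le(1+\xi)s(0)$, and a small $\xi$ gives the result.
\done

\section{Appearances}\label{apps}

We shall now show that small patterns occur linearly often, and then exchange two patterns to obtain a limit for ratios. The first step follows~\cite{msw,dow}. The second adapts Kesten's method for self-avoiding walks~\cite{kes} (see also~\cite{mad}).

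Let $\alpha<1$. If $D<\infty$, put $\mathcal{B}(m)=\cP(m,d,5,0,D)$. If $D=\infty$, fix any $t=t(n)\to\infty$ with $t/n\to\alpha$, and put $\mathcal{B}(m)=\cP(m,d,5,t,t)$. Let $b(m)$ be the mass of $\mathcal{B}(m)$. Let $\tau=2$ if $d=D\in\{3,5\}$ and $\tau=1$ otherwise; all orders will be multiples of $\tau$. By Proposition~\ref{old}(a) and Lemma~\ref{entropy}, there is a concave function $f$, finite near $1$, with
\[
\tfrac1n\log b(m)\to f(x)\quad\text{whenever } m/n\to x.
\]
It is linear if $D<\infty$, and $f(x)=xs(\alpha/x)$ if $D=\infty$.

Let $J\in\mathcal{C}$ have a distinguished edge $r_1r_2$ that is not a cut-edge. Slightly relaxing Dowden's definition, we call a vertex set a \emph{$2$-appearance} of $J$ if it induces a copy of $J-r_1r_2$ and is left by exactly two edges, one at $r_1$ and one at $r_2$, with no common end. Any edge can be replaced by a $2$-appearance without affecting planarity or the existing degrees. Each vertex lies in $O(1)$ $2$-appearances of $J$, since these are connected sets of bounded size whose vertices have bounded degree.

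\begin{Lemma}\label{pattern}
There is $\xi>0$ such that, with probability $1-\ee^{-\Omega(n)}$, a random graph in $\mathcal{B}(n)$ has at least $\xi n$ $2$-appearances of $J$.
\end{Lemma}
\pf{Proof}
By~(\ref{many}), we may ignore graphs with fewer than $n/2$ edges. Let $p=\lceil\xi n\rceil$. Given a graph with fewer than $p$ $2$-appearances, replace $p$ of its edges by $2$-appearances, in at least $(3\xi)^{-p}$ ways. The result has at most $Cp$ $2$-appearances, so it arises at most $C^p$ times. Also $b(n+p|J|)\le C^p\ee^{o(n)}b(n)$, since $f$ is Lipschitz near $1$. The probability in question therefore fails by at most $(C\xi)^p\ee^{o(n)}$, with $C$ independent of $\xi$.
\done

\begin{Lemma}\label{ratio}
The function $f$ is differentiable at $1$, and $b(n-\tau)/b(n)\to\rho^\tau$, where $\rho=\ee^{-f'(1)}$.
\end{Lemma}
\pf{Sketch of Proof}
Exchanging one pattern for a slightly larger one multiplies the mass by a factor proportional to the ratio of the two counts. Doing this $\xi n$ times, in either direction, shows that the factor must equal $\ee^{\tau f'(1)}$.

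\smallskip
\pf{Full Proof}
Choose $J,J'\in\mathcal{C}$ with $|J'|=|J|+\tau$ as follows. If $D\ge4$, use graphs from Proposition~\ref{exist}: orders $8$ and $9$ if $d\le4$, orders $14$ and $15$ if $d=5<D$, and orders $16$ and $18$ if $d=D=5$. If $d=D=3$, use $K_4$ and the triangular prism. If $d<D=3$, use $K_4$, and $K_4$ with the edge opposite $r_1r_2$ subdivided.

In a planar graph of minimum degree $3$, $4$ or $5$, each side of a cut with at most two edges has at least $4$, $5$ or $10$ vertices, respectively. So all our graphs except the last are $3$-edge-connected. Let $\partial U$ be the number of edges leaving a set $U$. It follows that a non-empty proper subset $U$ of a $2$-appearance $W$ has $\partial U\ge3$, unless $U$ is a single vertex of degree $2$ with both neighbours in $W$.

Suppose that distinct $2$-appearances $W$ and $W'$, each of $J$ or $J'$, intersect. Neither contains the other, and
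\[
\partial(W\setminus W')+\partial(W'\setminus W)\le\partial W+\partial W'=4.
\]
So $W'\setminus W$ is a single vertex, at which both edges leaving $W$ end. This is forbidden. Hence the $2$-appearances are disjoint, and exchanging one of them affects no other.

Let $b(n;X,Y)$ be the mass of the graphs with $X$ $2$-appearances of $J$ and $Y$ of $J'$. Let $\sigma$ and $\sigma'$ count the automorphisms of $J$ and $J'$ that preserve the distinguished edge. The exchange gives
\begin{equation}\label{swap}
\sigma X\,b(n;X,Y)=\sigma'(Y+1)\,b(n+\tau;X-1,Y+1).
\end{equation}
Call $(X,Y)$ \emph{good} if $b(n;X,Y)\ge b(n)/n^3$. The other pairs have total probability $O(1/n)$. By Lemma~\ref{pattern}, good pairs have $X,Y\ge cn$.

Take any sequence of good pairs with $\sigma X/\sigma'Y\to z$. Iterating~(\ref{swap}) gives, for small $\xi$ of either sign,
\[
f(1+\tau\xi)\ge f(1)+\xi\log z-O(\xi^2).
\]
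Since $f$ is concave, it is differentiable at $1$ and $z=\rho^{-\tau}$. Thus $\sigma X/\sigma'Y\to\rho^{-\tau}$ uniformly over good pairs.

Summing~(\ref{swap}) over good pairs, in each direction, gives $b(n\pm\tau)\ge(\rho^{\mp\tau}-o(1))\,b(n)$. The same holds with $n-\tau$ in place of $n$, and the result follows.
\done

\section{Components \& Connectivity}\label{cpts}

We can now deduce our first main result, by the method of moments as in~\cite{msw,mcd}.

\medskip
\pf{Proof of Theorem~\ref{main1}}
If $\alpha=1$, take $\rho=0$ and use Proposition~\ref{old}(d). So let $\alpha<1$, and first consider a random graph in $\mathcal{B}(n)$. If $X_i$ counts the components isomorphic to $H_i$, for distinct $H_1,\ldots,H_l\in\mathcal{C}$, then Lemma~\ref{ratio} gives the factorial moments
\[
\Ex\prod_i(X_i)_{m_i}=\frac{b(n-\sum_im_i|H_i|)}{b(n)\prod_i|\Aut(H_i)|^{m_i}}\to\prod_i\left(\frac{\rho^{|H_i|}}{|\Aut(H_i)|}\right)^{m_i}.
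\]
This proves the joint Poisson limit.

The bound $\Ex\sum n_in_{i'}=O(n)$ of Proposition~\ref{old}(b) also holds for $D=\infty$. Indeed, at least a seventh of the vertices of each component have degree at most $6$, and joining two such vertices in different components creates a cut-edge without changing the maximum degree. Hence the expected number of vertices outside the largest component is $O(1)$. It follows that $\Lambda<\infty$ and that the number of components has the stated limit.

If $D<\infty$, Proposition~\ref{old}(c) transfers these results to $G_n$. Let $D=\infty$, and first take $d_2=5$. We have $\Delta(G_n)\to\infty$ in probability, using Proposition~\ref{old}(c) when $D_1$ is bounded. Also $\Delta(G_n)/n\to\alpha$ in probability, since $s$ is strictly decreasing. So we may condition on $\Delta(G_n)=t$ and apply the above. By Lemma~\ref{pattern} with $\delta(J)=\max\{d,1\}$, any bound $d_2\ge\max\{d,1\}$ holds a.a.s.\ anyway.

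Finally, for $D=\infty$ we have $\log(1/\rho)=s(0)$ at $\alpha=0$, and
\[
\log(1/\rho)=s(\alpha)-\alpha s'(\alpha)\qquad(0<\alpha<1).
\]
This is non-decreasing, by concavity. Since the Poisson limit holds for \emph{every} sequence with $D_1/n\to\alpha$, a diagonal argument shows that $\rho$ is continuous on $[0,1]$.
\done

Theorem~\ref{main2} also follows when $\alpha<1$. We extend $H$ to a triangulation, glue an icosahedron into each face, and apply Lemma~\ref{pattern} with a distinguished edge outside $H$.

\section{Subgraphs I: $d\le3$}\label{low}

We now turn to $\alpha=1$. Let $g(t,k)$ be the mass of the rooted planar graphs with $t$ white vertices, $k$ red vertices and minimum degree at least $d$, and let $R$ be a uniformly random labelled graph of this kind. In this section and the next two,
\[
n=t+k+1\qquad\text{and}\qquad\eps=k/n\to0.
\]
We start with two facts that hold for all $d$. We shall then show how to turn red vertices white when $d\le3$, and use this to move them around the graph.

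\begin{Lemma}\label{conn}
A.a.s.\ $R$ is connected. If $d\ge4$, then a.a.s.\ $R-v$ is connected.
\end{Lemma}
\pf{Proof}
A component avoiding $v$ can be joined to any of the $t$ white vertices, and the new cut-edge is determined by its red end. So $R$ is disconnected with probability at most $k/t$.

Let $t_1\ge t_2\ge\cdots$ count the white vertices in the components of $R-v$. Joining white vertices in different components preserves planarity and creates a cut-edge of $R-v$. So $\Ex\sum_{i<i'}t_it_{i'}\le n$, and $\Pb[t-t_1>K]\le3/K$.

Suppose that $d\ge4$ and $1\le t-t_1\le K$. Every component of $R-v$ has a red vertex, since an outerplanar graph has a vertex of degree at most $2$. Join a white vertex of a small component to any white vertex of the large one. The new edge has white ends, and cuts off a part with a red vertex and at most $K$ white vertices. The parts of this kind containing a given red vertex are nested, with different numbers of white vertices. So this case has probability at most $Kk/(t-K)\to0$.
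\done

A \emph{gadget} is a rooted planar graph $J$ with $J-v$ connected and with a distinguished white vertex, such that all non-root degrees are at least $d$ once an edge is added at that vertex. We \emph{attach} $J$ to $G$ by identifying the roots and joining the distinguished vertex to a white vertex of $G$. An \emph{appearance} of $J$ in $G$ is an induced, colour-preserving copy of $J-v$ that is joined to the rest of $G-v$ by a single edge, at the distinguished vertex. Each vertex lies in $O(1)$ appearances of $J$.

Attaching a fixed gadget with $w$ white and $r\ge1$ red vertices gives
\begin{equation}\label{attach}
g(t,k-r)\le C\eps\,g(t+w,k).
\end{equation}
The octahedron gives $r=1$ for $d\le4$, and the icosahedron gives $r=6$ for $d=5$. For the rest of this section, $d\le3$.

\begin{Lemma}\label{whiten}
Let $G$ be counted by $g(t,k)$, and let $S$ be a connected set in $G-v$ containing both colours. We can \textbf{whiten} $S$, replacing it by between $|S|$ and $C|S|$ white vertices, to obtain a rooted planar graph $G'$ of minimum degree at least $d$ such that:
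\begin{itemize}
\item[(a)] the other non-root vertices keep their colours, degrees and mutual adjacencies;
\item[(b)] the new vertices can be mapped into $S$ so that each edge of $G'-v$ goes to an edge or a vertex of $G-v$;
\item[(c)] given $G'$ and $|S|$, there are at most $nC^{|S|}$ possibilities for $G$, $S$ and the alteration.
\end{itemize}
\end{Lemma}
\pf{Proof}
For each $u\in S$, set aside the components of $G-v-S$ whose only neighbour in $S$ is $u$. If there are any, move their edges from $u$ to a new white vertex $u^0$. Together with $u^0$ and $v$, they form a minor of $G$, and so a planar graph.

Embed the remaining graph, and delete all edges between $v$ and $S$ except one, $vw$. Let $T$ be a spanning tree of $G[S]$, and slit the plane along $T+vw$. This opens a face bounded by a cycle $vy_1\ldots y_p$, where $p=2|S|-1$ and each $y_i$ is a copy of a vertex of $S$.

Subdivide each edge $y_iy_{i+1}$ with three vertices $a_i,m_i,a_i'$, and join every vertex of the resulting path to $v$ inside the face. Restore the parts set aside, joining $u^0$ to $m_i$, where $y_i$ is the first copy of $u$. Finally, attach a white triangle to each of $y_1$ and $y_p$. The result is planar, all new vertices have degree at least $3$, and (a) and (b) hold.

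For (c), choose $y_1$ and walk along the path. Every old neighbour of $y_i$ other than $v$ lies in a component of $G-v-S$ with a second neighbour in $S$. So the neighbours of $y_i$ meet at most two components of $G'-v-y_i$. The vertex $a_i$ is a leaf of one of these components, adjacent to both $v$ and $y_i$. A component has at most two such leaves, as otherwise there is a $K_{3,3}$ minor. Hence there are at most four choices for $a_i$, and then $O(1)$ choices for $m_i$, $a_i'$ and $y_{i+1}$.

The path determines the two triangles and the vertices $u^0$. It remains to choose the plane tree $T$ and the colours of $S$, in at most $8^{|S|}$ ways.
\done

\begin{Lemma}\label{white}
For each gadget with no red vertices, $R$ a.a.s.\ has at least $cn$ appearances of it. Also, $g(t+1,k)\le Cg(t,k)$.
\end{Lemma}
\pf{Proof}
The mass $g(t,0)$ counts outerplanar graphs of minimum degree at least $d-1$. This class is closed under disjoint unions and under joining two components by an edge. As in~\cite[Theorems 2.1 and 3.3]{msw}, a proportion at least $1/\ee$ of its graphs are connected, so $g(t,0)/2\ee^2$ is supermultiplicative and $g(t,0)=\gamma^{t+o(t)}$ for some $\gamma>0$, where the error factor is $\ee^{o(t)}$.

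By~(\ref{attach}), $g(t,k)\ge g(t-4k,0)$. Conversely, suppose that $R$ is connected and that its red vertices induce $m$ components. Whiten each of these together with a white neighbour, in any of $m!$ orders. Lemmas~\ref{conn} and~\ref{whiten} give
\[
g(t,k)\le2\sum_{m\le k}\frac{n^mC^k}{m!}\sum_{0\le i\le Ck}g(t+i,0).
\]
Hence $g(t,k)=\gamma^t\ee^{o(n)}$ whenever $k=o(n)$. The proof of Lemma~\ref{pattern} now applies, with gadgets attached at $p$ white vertices. The last assertion follows by shrinking an appearance of a white $4$-cycle to a triangle, which can a.a.s.\ be done in $cn$ ways and undone in $O(n)$ ways.
\done

\begin{Lemma}\label{lowthm}
Let $d\le3$ and $k\to\infty$. If a gadget has $r$ red vertices and $n\eps^r\to\infty$, then its number of appearances in $R$ tends to infinity in probability. Moreover, the conclusions of Theorem~\ref{main2} hold for $R$.
\end{Lemma}
\pf{Proof}
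Let $1\le r<m=O(k)$. By Lemma~\ref{whiten}, (\ref{attach}) and Lemma~\ref{white}, the expected number of connected $m$-sets in $R-v$ with $r$ red vertices is at most
\[
nC^m\sum_{0\le i\le Cm}\frac{g(t+i,k-r)}{g(t,k)}\le nC^m\eps^r.
\]
We restrict attention to connected $R$, so that every component of the red subgraph has a white neighbour. The expected number of such components of order $r$ is then at most $n(C\eps)^r$. In particular, a.a.s.\ at least $k/2$ red vertices have no red neighbour.

We assume this, and also that there are $cn$ appearances of a white $4$-cycle. The alterations below create $O(1)$ surplus white vertices. We always remove the surplus by shrinking such $4$-cycles, which changes the double-counting by a bounded factor.

Let $h=|H|+1$. For $j\ge1$, a \emph{cluster} is a connected set in $R-v$ with at most $h$ vertices, at least $j$ of them red. The expected number of clusters is $O(\mu)$, and every copy of $H$ contains one. This proves (c).

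Next, we \emph{build} a gadget $J$ with $r\ge1$ red vertices. Choose $r$ red vertices without red neighbours, whiten each together with a white neighbour, and attach $J$ anywhere. There are at least $ck^rn$ ways to do this. If there were at most $K$ appearances of $J$, then there are now $K+O(1)$, so the result arises $O(n^r)$ times. Thus building multiplies probability by at least $c_Kn\eps^r$. This proves the first assertion.

Choose $u$ attaining the minimum in Definition~\ref{defj}. For each $F$, add the edges realising $j(u,F)$ to $F_u$, add three white vertices, and triangulate. This gives a gadget with at most $j$ red vertices. Disjoint appearances of these gadgets yield a copy of $H$, which proves (a).

Now let $\mu=\Theta(1)$, so that $j\ge2$. The gadgets with fewer than $j$ red vertices appear a.a.s. Those with exactly $j$ have $O(1)$ appearances in expectation, and we can build all of them while losing only a constant factor. So $\Pb_s\ge c$.

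Finally, with probability at least $1/2$ there are at most $K$ clusters and no red component has more than $j$ vertices. Suppose that the union of the clusters has $m$ components and $r\ge jm$ red vertices. Each component contains a white vertex, since $h>j$. Whiten them all, and attach $r$ copies of a gadget whose single red vertex is at distance more than $h$ in $J-v$ from the distinguished vertex. By Lemma~\ref{whiten}(b), no cluster remains. There are at least $t^r$ ways to do this, and each result arises $O(n^mk^r)$ times. Since $n^m\eps^r\le\mu^m=O(1)$, we obtain $1-\Pb_s\ge c$.
\done

\section{Subgraphs II: Pieces}\label{pieces}

In this section and the next, $d\in\{4,5\}$. Every gadget now has a red vertex, so whitening is unavailable. Instead, we shall cut the graph at its long zigzags, and find the distribution of the resulting pieces. By Lemma~\ref{conn}, we may assume that $R-v$ is connected.

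A zigzag $z_1,\ldots,z_\ell$ with $\ell\ge6$ spans a triangulation with $v$, in which $z_3,\ldots,z_{\ell-2}$ already have degree $5$. No face meets both $\{z_1,z_2\}$ and $\{z_{\ell-1},z_\ell\}$. So the rest of the graph falls into two parts with no edge between them, and these can be drawn inside the faces $vz_1z_2$ and $vz_{\ell-1}z_\ell$.

Two white vertices have at most two common white neighbours, so three consecutive terms determine a maximal zigzag. Also, away from the ends, the white neighbours of $z_i$ induce the path $z_{i-2}z_{i-1}z_{i+1}z_{i+2}$. Hence a maximal zigzag can meet another one with at least five terms only within its own first six or last six terms.

Fix a large $L\ge2|H|+10$, and call a finite maximal zigzag \emph{long} if $\ell\ge2L$. We \emph{cut} it by replacing it with two infinite zigzags, or \emph{tails}, which continue $z_1,\ldots,z_L$ and $z_\ell,\ldots,z_{\ell-L+1}$, and we record the number $\ell-2L$. A \emph{piece} is a tailed graph with no long zigzag, other than the two-way infinite zigzag.

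By the observations above, cutting all long zigzags is a bijection from the graphs that have one to trees of pieces, with tails paired along the edges of the tree and a non-negative integer on each edge. For a piece $P$, write $(r_P,e_P)$ for its type and $j_P$ for its cost. Let $w_P$ be the number of white vertices left when each tail is truncated to $L$ terms. Then $t$ is the sum of the $w_P$ and the recorded numbers. We call $P$ \emph{trivial} if it has type $(0,2)$.

\begin{Lemma}\label{types}
If $d=4$, no piece has type $(0,1)$, and there are pieces of types $(1,1)$ and $(0,3)$. If $d=5$, no piece has type $(1,2)$ or type $(r,1)$ with $r\le5$, and there are pieces of types $(2,2)$, $(3,2)$, $(6,1)$ and $(0,3)$.
\end{Lemma}
\pf{Proof}
A tail can be glued into any triangular face $vab$, raising the degrees of $a$ and $b$ by $1$ and $2$. The octahedron and the icosahedron thus give types $(1,1)$ and $(6,1)$. A white triangle with a tail on each side, oriented cyclically, gives $(0,3)$.

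For $(2,2)$ and $(3,2)$, take a red path on two or three vertices. Give each of its edges a white common neighbour on each side, and give each end two further white neighbours. Join the white vertices in a cycle, and glue a tail to each of the two further pairs.

For the negative statements, truncate the tails. Type $(0,1)$ is impossible because an outerplanar graph has two vertices of degree at most $2$. Now let $d=5$, and add edges to obtain a triangulation $T$, coloured by adjacency to $v$ in $T$. The last two vertices of each tail keep their degrees $4$ and $3$.

Suppose that the type is $(1,2)$. If $T$ has no red vertex, the degree sum forces all other non-root vertices to have degree exactly $5$. So no edge was added at the red vertex, a contradiction. Otherwise, the red vertex is the centre of a wheel with at least five rim vertices. The rest of $T-v$ consists of triangulated polygons on rim edges. Each has an ear, and so contains the end of a tail. Thus some rim vertex lies in none of them, and has degree $4$, a contradiction.

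Suppose that the type is $(r,1)$ with $r\le5$. The edges between white vertices cut $T-v$ into chordless polygons, arranged in a tree. Take a leaf $a_1\ldots a_p$ other than the last triangle of the tail, attached along $a_1a_p$. Each of $a_2,\ldots,a_{p-1}$ has at least two red neighbours.

The red vertices inside this polygon induce a connected graph. It is outerplanar, since each of its at most five vertices has a white neighbour. It therefore has two vertices of degree at most $2$ that are not cut-vertices. One of them, $z$, does not form a face with $a_1a_p$. Its white neighbours are consecutive around it, and there are at least three. The middle one of three consecutive such neighbours has no neighbour inside the polygon except $z$, so it is $a_1$ or $a_p$. But then $za_1a_p$ is a face, a contradiction.
\done

We call the types constructed in Lemma~\ref{types} \emph{basic}. For $d=4$, both have cost $1$. For $d=5$, type $(2,2)$ has cost $1$ and the other three have cost $3/2$. All other non-trivial pieces have cost at least $2$, and every non-trivial piece has $j_P\ge(r_P+e_P)/6$.

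Put $\omega_P=e_P/|\Aut(P)|$ and $\phi(x)=x+\sum_{P\text{ trivial}}\omega_Px^{w_P}$.

\begin{Lemma}\label{tail}
There are $0<x_0<x_1$ such that $\phi(x_0)=1$ and
\[
\sum_{P\text{ of type }(r,e)}\frac{x_1^{w_P}}{|\Aut(P)|}\le C^{r+e}.
\]
This also holds for $e=0$, the sum being over finite graphs with $P-v$ connected and no long zigzag. If $d=5$, then $w_P=O(r_P+e_P)$.
\end{Lemma}
\pf{Sketch of Proof}
A piece consists of $O(r+e)$ strips. Their masses are submultiplicative, so their generating function diverges at its radius of convergence. Hence $\phi$ reaches $1$ strictly earlier.

\smallskip
\pf{Full Proof}
Start with an edge, called current. At each of $q$ steps, add a vertex joined to both ends of the current edge, and let it replace one of those ends. The ends of the first and last current edges are marked as \emph{corners}. A \emph{corridor} is a spanning subgraph of such a strip whose non-corner vertices have degree at least $d-1$ and, once a root is joined to every vertex, contain no zigzag of $2L$ terms.

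Let $c_q$ be the mass of the corridors with $q$ steps. Let $A(x)=1+\sum_{q\ge1}c_qx^q$ have radius of convergence $x^*$. Cutting at a current edge gives $c_{q+q'}\le c_qc_{q'}$. So $x^*>0$, and if $x^*<\infty$ then $c_q\ge(x^*)^{-q}$ and $A(x)\to\infty$ as $x\uparrow x^*$.

Given a piece $P$ of type $(r,e)$, truncate its tails and extend it to a triangulation $T$. The interior vertices of the disc $T-v$ are red. Slit the disc along a forest of at most $r$ edges joining them to the boundary, to obtain a triangulated polygon.

Call a vertex of this polygon \emph{special} if it comes from a red vertex, an end of a slit edge, or one of the last two vertices of a tail. There are $O(r+e)$ special vertices, and they include all vertices of degree $2$. So the dual tree has $O(r+e)$ leaves. Call a triangle special if its degree in this tree is not $2$, or if it has a boundary side with a special end. There are $O(r+e)$ special triangles.

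The other triangles form $O(r+e)$ paths. In each, the edges of $P$ form a corridor, since its non-corner vertices are not special. We recover $P$ from the list of corridors by specifying their arrangement in a plane tree, the edges and colours on the special triangles, and the non-crossing pairing of the slit edges. There are $C^{r+e}$ possibilities, and $w_P$ differs from the total number of steps by $O(r+e)$. This proves the displayed bound for any $x_1<x^*$. It remains to show that $\phi$ reaches $1$ before $x^*$.

If two consecutive steps of a corridor replace the same end, they create a non-corner vertex of degree at most $3$. So for $d=5$ the steps alternate, and the non-corner vertices form a zigzag. Then $q\le2L+1$, which gives $x^*=\infty$ and $w_P=O(r_P+e_P)$.

Finally, let $d=4$ and $x^*<\infty$. Given a corridor with $q$ large, complete its first and last triangles. Continue both ends by infinitely many alternating steps, with all new edges present, and add a root joined to every vertex. All degrees are at least $4$. The non-root part is connected, since by outerplanarity each of its components needs two tails.

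Every zigzag uses $O(L)$ vertices of the corridor, and every long one meets its first or last triangle. So cutting gives a chain of $O(1)$ trivial pieces, with bounded recorded numbers and total size $q+O(1)$. The corridor can be recovered in $O(1)$ ways: its ends lie near the starts of the two outer tails, and there are at most two choices for the third vertex of each end triangle. Hence $A(x)\le C(1+\phi(x))^C$ near $x^*$, and $\phi(x)\to\infty$ as $x\uparrow x^*$.
\done

The \emph{profile} $\bN=(N_P)$ of a graph records the number of copies of each non-trivial piece. Put $N=\sum N_P$ and $W=\sum w_PN_P$. A profile is \emph{feasible} if
\[
\sum r_PN_P=k\qquad\text{and}\qquad\sum(e_P-2)N_P=-2.
\]
By Lemma~\ref{types}, this implies $2\le N\le2k$. For $k\ge14$ there is a feasible profile using only the pieces constructed in that lemma.

Between two non-trivial pieces lies a \emph{link}, which is a sequence of trivial pieces and single zigzag vertices. Links have generating function $1/(1-\phi(x))$. Let $p_i=x_0^i[x^i](1-\phi(x))^{-1}$. Then $0<p_i\le1$, and $p_i$ tends to a positive limit by the renewal theorem~\cite{efp}. Define
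\[
Q(N,\ell)=(N-2)!\sum_{i_1+\cdots+i_{N-1}=\ell}\ \prod_ap_{i_a},\qquad
M(\bN)=Q(N,t-W)\prod_P\frac{(\omega_Px_0^{w_P})^{N_P}}{N_P!}.
\]
By Cayley's formula, the tails of $N$ distinguishable pieces can be paired into a tree in $(N-2)!\prod e_P^{N_P}$ ways. So the graphs with a feasible profile $\bN$ have mass $x_0^{-t}M(\bN)$.

\begin{Lemma}\label{weights}
Suppose that a feasible profile exists.
\begin{itemize}
\item[(a)] A.a.s.\ $R$ has a long zigzag and $W\le t/2$.
\item[(b)] As long as $2\le N=O(k)$ and $W\le3t/4$, adding one copy of $P$ to a profile multiplies $M$ by
\[
\Theta(n)\,\omega_P\,(x_0+o(1))^{w_P}/(N_P+1),
\]
uniformly in $P$. Also, $g(t+1,k)\le Cg(t,k)$.
\item[(c)] A.a.s.\ $R$ has any fixed number of copies of any fixed trivial piece, has a zigzag of any fixed length, and has no non-root vertex of degree at least $t$.
\end{itemize}
\end{Lemma}
\pf{Proof}
A feasible profile of bounded pieces has $M\ge c^k$. Since $Q(N,\ell)\le(N-2)!\binom{t+N}{N}$, Lemma~\ref{tail} bounds the sum of $M$ over $W>t/2$ by $\ee^{o(n)}(x_0/x_1)^{t/2}$. Graphs with no long zigzag have mass at most $C^kx_1^{-t}$. This proves (a).

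Let $\langle\cdot\rangle$ denote the average over $(i_1,\ldots,i_{N-1})$ with sum $\ell$, weighted by $\prod p_{i_a}$. Lengthening or splitting one part gives
\begin{align*}
\frac{Q(N,\ell+1)}{Q(N,\ell)}&=\frac1{\ell+1}\Big\langle\sum_a(i_a+1)\frac{p_{i_a+1}}{p_{i_a}}\Big\rangle,\\
\frac{Q(N+1,\ell)}{Q(N,\ell)}&=\Big\langle\sum_a\sum_{i=0}^{i_a}\frac{p_ip_{i_a-i}}{p_{i_a}}\Big\rangle.
\end{align*}
For $N=o(\ell)$, these are $1+o(1)$ and $\Theta(\ell)$. Together with (a), this proves (b).

Given its length $i$, a link is a sequence of independent terms, conditioned on an event of probability $p_i\ge c$. Some link has length at least $t/4k\to\infty$, which gives the first two parts of (c). By Lemma~\ref{tail}, the expected number of trivial pieces with $w_P>t/2$ is $O(n(x_0/x_1)^{t/2})$. With (a), this gives the last part.
\done

\section{Subgraphs III: $d\in\{4,5\}$}\label{high}

We shall now exchange pieces, using Lemma~\ref{weights}(b), to show that a piece of cost $i$ typically occurs about $n\eps^i$ times.

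\begin{Lemma}\label{highthm}
If $d\in\{4,5\}$ and $k\to\infty$, then the conclusions of Theorem~\ref{main2} hold for $R$.
\end{Lemma}
\pf{Proof}
Cost is non-negative and additive under cutting, and a connected set of at most $|H|$ non-root vertices cannot cross a long zigzag. So each $j(u,F)$ is attained by a piece or by the two-way infinite zigzag. Consequently, a certain finite list of pieces of cost at most $j$, together with a sufficiently long zigzag, guarantees a copy of $H$. Conversely, a copy of $H$ in $R$ requires a piece of cost at least $j$.

For non-trivial $P$, put $z_P=C^{r_P+e_P}\omega_Px_1^{w_P}n\eps^{j_P}$. Whatever the constant $C$, Lemma~\ref{tail} and the bound $j_P\ge(r_P+e_P)/6$ give
\begin{equation}\label{sum}
\sum_{j_P\ge i}z_P=O(n\eps^i)\qquad\text{for fixed } i.
\end{equation}
Omitting a suitable finite set of pieces makes the implied constant arbitrarily small. We fix one \emph{standard} piece of each basic type.

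\medskip\noindent\underline{Step 1: rare pieces when $d=5$.}
Here there are finitely many pieces of each type. Call a piece \emph{rare} if it has cost at least $3/2$. Let $k^\circ$ count the red vertices in rare pieces, let $\iota\in\{0,1\}$ be the parity of $k$, and put $\nu=n\eps^{3/2}$.

Replace all rare pieces by standard ones: two of type $(6,1)$, $\iota$ of type $(3,2)$, and $q=(k^\circ-12-3\iota)/2$ of type $(2,2)$. The tree has at least two leaves, so $k^\circ\ge12$. Thus $q\ge0$ unless $k^\circ=13$, in which case we instead remove a copy of the commonest piece of type $(2,2)$.

For given rare pieces, this map is $O(1)$-to-one. Their costs sum to $k^\circ/2-3$. So, by Lemma~\ref{weights}(b), they occur as the rare part of the profile with probability at most
\[
Cn^{-2-\iota}(C\eps)^q\prod_{P\text{ rare}}\frac{(Cn\omega_Px_1^{w_P})^{N_P}}{N_P!}\le C\nu^{-2-\iota}\prod_{P\text{ rare}}\frac{z_P^{N_P}}{N_P!}.
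\]
Multiply by $2^{k^\circ}$ and sum, using~(\ref{sum}). For $\nu\ge1$ this gives
\begin{equation}\label{exp}
\Ex\,2^{k^\circ}\le C\ee^{C\nu}.
\end{equation}
Now suppose that $\nu=O(1)$. There are always at least two rare pieces, so the terms with a piece of cost at least $2$ contribute $O(\nu^{-3}\cdot\nu\cdot n\eps^2)=O(1/k)$. The other terms have at least $2+\iota$ rare pieces. So~(\ref{exp}) still holds, and
\begin{equation}\label{none}
\text{if $\nu=O(1)$, then a.a.s.\ no piece has cost at least $2$.}
\end{equation}
By~(\ref{exp}), the event $k^\circ\le K(1+\nu)$ has probability close to $1$ for large $K$. On this event, some piece of type $(2,2)$ has at least $ck$ copies.

\medskip\noindent\underline{Step 2: upper bounds.}
To \emph{dismantle} a non-trivial piece $P$ of type $(r,e)$, we do the following.
\begin{itemize}
\item If $d=4$, replace $P$ by $r$ pieces of type $(1,1)$ and $r+e-2$ of type $(0,3)$.
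\item If $d=5$, remove $P$ and one piece of type $(2,2)$. Add $e-2$ pieces of type $(0,3)$, or one of type $(6,1)$ if $e=1$. Restore the number of red vertices with pieces of type $(2,2)$ and at most one of type $(3,2)$.
\end{itemize}
To \emph{build} $P$ is to make the reverse exchange. In both operations, added basic pieces are standard, and removed ones are the commonest of their type among those of bounded size. Both operations preserve feasibility and total cost, and are $O(1)$-to-one for given $P$.

Suppose that $d=4$, or that $d=5$ and $\nu\ge1$. Let $\mathcal{E}$ be the event $W\le t/2$ in the first case, and $k^\circ\le K\nu$ in the second. Constants may now depend on $K$. On $\mathcal{E}$, each basic type of cost $i$ has $O(n\eps^i)$ pieces, both before and after dismantling; here we use that type $(0,3)$ has fewer pieces than the tree has leaves. So Lemma~\ref{weights}(b) gives
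\begin{equation}\label{first}
\Ex[N_P\mathbf{1}_{\mathcal{E}}]\le z_P.
\end{equation}
In parts (b) and (c) of the theorem we have $j\ge2$. Hence (c) follows from~(\ref{sum}), (\ref{none}) and~(\ref{first}).

\medskip\noindent\underline{Step 3: basic pieces are plentiful.}
Suppose that $d=4$, or that $d=5$ and $\nu\to\infty$. We claim that, with probability arbitrarily close to $1$, each basic type of cost $i$ has a piece of bounded size with at least $cn\eps^i$ copies.

For $d=4$, (\ref{sum}) and~(\ref{first}) show that the sum of $r_P+e_P$ over non-basic non-trivial pieces is $o(k)$ in probability. Feasibility then forces $k-o(k)$ pieces of each basic type. By the remark after~(\ref{sum}), with probability close to $1$ most of them come from a fixed finite set.

For $d=5$, exchange three pieces of type $(2,2)$ for standard pieces of types $(0,3)$ and $(6,1)$, or for two of type $(3,2)$. If $\mathcal{E}$ holds and an added piece had fewer than $\xi\nu$ copies, this multiplies $M$ by at least $c/\xi$. So that event has probability $O(\xi)$, which proves the claim.

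\medskip\noindent\underline{Step 4: conclusion.}
On the event of Step 3, building a fixed piece $P$ multiplies $M$ by at least $cn\eps^{j_P}/(N_P+1)$. Hence $N_P\to\infty$ in probability whenever $n\eps^{j_P}\to\infty$. For $d=5$ and $j_P=1$ only type $(2,2)$ is involved, so Step 1 suffices and $\nu$ may be arbitrary. With Lemma~\ref{weights}(c), this proves (a).

Finally, let $\mu=\Theta(1)$ and $j\ge2$, so that Step 3 applies. By~(\ref{first}), with probability at least $1/2$ the event of Step 3 holds and there are boundedly many pieces of cost at least $j$, all from a fixed finite set. Building the required pieces of cost $j$ loses only a constant factor in $M$, so $\Pb_s\ge c$. Dismantling all pieces of cost at least $j$ also loses only a constant factor, so $1-\Pb_s\ge c$.
\done

\section{General Bounds}\label{general}

In this section we pass from $R$ to $G_n$, and then deal with the remaining choices of the four bounds.

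\medskip
\pf{Proof of Theorem~\ref{main2}}
The case $\alpha<1$ was proved in Section~\ref{cpts}, so let $k=o(n)$. A.a.s.\ the root is the only vertex of $R$ with degree at least $t$. For $d\ge4$ this is Lemma~\ref{weights}(c). For $d\le3$, Lemma~\ref{white} gives $cn$ vertices whose non-root neighbours have bounded degree.

Also, $R$ a.a.s.\ has a vertex of degree $\max\{d,1\}$. For $d\le1$, use the gadget consisting of a white vertex with a red leaf. For $d=2$ and $d=3$, use a white vertex and a white triangle. For $d=4$, use a trivial piece whose steps alternate except for one repetition. For $d=5$ there is nothing to prove.

Thus, after forgetting the root, $R$ is within total variation distance $o(1)$ of $G_n$ conditioned on $\Delta=t$, and the two classes have asymptotically equal mass. Let $r=1$ if $d\le4$, and $r=6$ if $d=5$. By~(\ref{attach}) and the bound $g(t+1,k)\le Cg(t,k)$,
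\[
g(t+ir,k-ir)\le(C\eps)^ig(t,k)\qquad(0\le i\le k/r).
\]
So a.a.s.\ $\Delta(G_n)<D_1+r$. Changing $k$ by $O(1)$ changes $\mu$ by a factor $1+o(1)$, and the result follows from Lemmas~\ref{lowthm} and~\ref{highthm}.
\done

We now come to the two cases omitted from Theorem~\ref{main2}. By passing to a subsequence, we may assume one of the following.
\begin{itemize}
\item[(A)] Both $k=n-1-D_1$ and $k_-=\max\{0,n-1-D_2\}$ are constant.
\item[(B)] $d=5$, $k\to\infty$ with fixed parity $\iota$, and $\nu=k^{3/2}n^{-1/2}$ is $\Theta(1)$ or $o(1)$.
\end{itemize}
For $d\ge4$, we define the \emph{likely} lists of pieces. In case (A), consider the profiles that are feasible for some number of red vertices in $[k_-,k]$; the likely lists are those with the most pieces. In case (B), they are the lists of pieces of cost $3/2$ with $\sum(e_P-2)=-2$ whose number of red vertices has parity $\iota$. If $\nu\to0$, we keep only those with $2+\iota$ pieces.

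A list \emph{carries} $H$ if $H$ is contained in the graph obtained by identifying the roots of its pieces and of arbitrarily many trivial pieces. In case (B), we also allow arbitrarily many pieces of type $(2,2)$.

\begin{Theorem}\label{rest}
Assume (A) or (B).
\begin{itemize}
\item[(a)] Let $d\le3$. If $j_d(H)=0$, then $\Pb_s\to1$. Otherwise, $\Pb_s$ is bounded away from $0$ and $1$ if some $u$ has $\max_Fj(u,F)=1$ and $\sum_Fj(u,F)\le k$, and $\Pb_s\to0$ if there is no such $u$.
\item[(b)] Let $d\ge4$. If $(d,k)=(4,1)$, then $G_n$ is a bipyramid. Otherwise, $\Pb_s\to1$ if every likely list carries $H$, $\Pb_s\to0$ if none does, and $\Pb_s$ is bounded away from $0$ and $1$ in all other cases.
\end{itemize}
\end{Theorem}
\pf{Proof}
(a) As above, a.a.s.\ $\Delta(G_n)=D_1$, and we first consider $R$. Lemma~\ref{white} covers $j_d(H)=0$. The estimates in the proof of Lemma~\ref{lowthm} remain valid for constant $k$. In particular, a.a.s.\ no connected set of at most $|H|$ non-root vertices contains two red vertices, which gives the last assertion.

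If a suitable $u$ exists, we build the at most $k$ required gadgets with one red vertex, at constant cost, so $\Pb_s\ge c$. We can equally build $k$ copies of a gadget obtained from an all-white one by deleting one edge at the root. The result is a subgraph of a planar graph with no red vertex, so $1-\Pb_s\ge c$ when $j_d(H)\ge1$.

If $d_2=1$, we must also condition on having a vertex of degree at most $1$. In a graph with none, delete the edge that attaches an appearance of a single white vertex. This can be done in $cn$ ways, avoiding a given copy of $H$, and undone in $O(n)$ ways. So the conditioning preserves all our conclusions.

(b) If $d=4$ and $k\le1$, extend the graph to a triangulation. Since the part without the root has no ear, it must be a wheel with a red centre. All rim vertices have degree $4$, so no edge was added and the graph is a bipyramid. For $d=4$ and $k\ge2$, these graphs are negligible by the preceding proof. For $d=5$, a constant number of red vertices with no feasible profile gives no graphs for large $n$, by Lemmas~\ref{conn} and~\ref{tail}.

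In case (A), we have $M(\bN)=O\big(n^{N-2}\prod(\omega_Px_0^{w_P})^{N_P}\big)$, and this is the correct order for each fixed profile. The products are summable by Lemma~\ref{tail}. So the profile is tight and a.a.s.\ likely, and each likely profile has probability bounded away from $0$.

In case (B), exchanging a piece of type $(2,2)$ for one of type $(3,2)$ adds a red vertex. By~(\ref{exp}), it multiplies $M$ by $\Omega(k)$ with probability close to $1$. Hence a.a.s.\ $\Delta(G_n)=D_1$. By~(\ref{exp}) and~(\ref{none}), the list of rare pieces is tight and a.a.s.\ has only cost $3/2$. Two fixed lists of this kind, with $m$ and $m'$ pieces, can be exchanged using pieces of type $(2,2)$. So their probabilities are in the ratio $\Theta(\nu^{m-m'})$, and we reach the same conclusion as in case (A).

Finally, given a fixed likely list, $H$ occurs only if the list carries it. If it does, then $H$ occurs a.a.s., by Lemma~\ref{weights}(c) and Step 4 of Lemma~\ref{highthm}.
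\done

It remains to consider $d_2=0$, so that $d=0$ and $G_n$ is $P_{n,0,5,D_1,D_2}$ conditioned to have an isolated vertex. For $\alpha<1$, this event has limiting probability $1-\ee^{-\rho}>0$. Hence all a.a.s.\ statements persist, and Theorem~\ref{main1} holds with the Poisson variable for $K_1$ conditioned to be positive.

For $\alpha=1$, deleting an isolated vertex from $G_n$ gives $P_{n-1,0,5,D_1,D_2}$ reweighted by $1/(1+I)$, where $I$ is its number of isolated vertices. By Proposition~\ref{old}(d), a.a.s.\ $I=0$. So $G_n$ a.a.s.\ has exactly two components, and Theorems~\ref{main2} and~\ref{rest} apply with $k$ reduced by one.

\end{document}
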